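\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\title{\bfseries Impatience Costs Efficient Matching a Logarithmic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study dynamic bipartite matching in which suppliers abandon after exponential times and customers must be served on arrival. Yan and Varma showed that the optimal online reward has no approximation scheme unless $\mathrm P=\mathrm{NP}$, and asked for the sharp approximation ratio. We determine this ratio, including the leading constant of the loss, as waiting times become short relative to patience. Suppose the suppliers matched by some policy wait, on average, an $\eps$ fraction of their mean patience. On every graph and for all rewards, a polynomial-time policy earns a $1-\eps\ln(1/\eps)$ fraction of that policy's reward. Improving this ratio by a constant multiple of $\eps\ln\ln(1/\eps)$ is NP-hard. The algorithm comes from a guarantee that holds on every instance: it earns nearly a $1-e^{-\kappa}$ fraction of the optimal reward of a market with $\kappa$ times less patience, and the exponent is optimal. Likewise, if an optimal policy leaves an $\eps$ fraction of agents unmatched, the best fraction achievable in polynomial time is $\Theta(\eps\log(1/\eps))$. With no assumption on waiting times, we obtain a $0.813$-approximation for throughput when rates are polynomially related.
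\end{abstract}

\section{Introduction}

A ride-hailing platform keeps idle drivers for requests that must be answered at once. A transplant registry keeps patients for organs that cannot be stored. In both markets one side waits, but only for a limited time. The standard model~\cite{AS22,KSSW22,AAPS24} has Poisson arrivals of suppliers and customers, a compatibility graph with rewards on its edges, and exponential patience for suppliers. A customer who is not matched on arrival is lost. The platform seeks to maximize its long-run reward.

Yan and Varma~\cite{YV26} call this the Finite-Zero regime. They showed that the optimal reward can be computed in polynomial time when suppliers never abandon, and that it is NP-hard to approximate within a very small constant when they do. The best published algorithm guarantees a fraction slightly above $1-1/e$~\cite{AAPS24}. The first open question in~\cite{YV26} asks for the sharp ratio.

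Neither bound describes how the difficulty grows with impatience. In a market that works well, most suppliers are matched long before they would have left. A guarantee of $63\%$ says little about such a market. The relevant question is how much an efficient policy must add to the small loss that an optimal policy already suffers.

We show that the answer is a logarithmic factor. If matched suppliers use an $\eps$ fraction of their patience under the benchmark policy, then the best polynomial-time approximation ratio is
\[
 1-(1+o(1))\,\eps\ln(1/\eps)\qquad(\eps\to0).
\]
For example, our guarantee is $85\%$ at $\eps=0.05$ and $95\%$ at $\eps=0.01$. The graph is arbitrary, the number of types is part of the input, and no type needs a large arrival rate. We do not determine the sharp constant when waiting times are unrestricted. For throughput we raise the guarantee in that case to $0.813$.

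\subsection{Main results and proof ideas}

Table~\ref{tab} lists the results. The algorithms in its second and third rows follow from the one in the first.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lcc@{}}
\toprule
Quantity & Polynomial time & NP-hard\\
\midrule
Ratio to the optimum with $\kappa$ times less patience & $1-e^{-\kappa}-\delta$ & $1-\kappa^{-O(1)}e^{-\kappa}$\\
Ratio to the best policy with relative delay $\eps$ & $1-\eps\ln\frac1\eps$ & $1-(1-o(1))\eps\ln\frac1\eps$\\
Unmatched fraction, when the optimum is at most $\eps$ & $2\eps\ln\frac1\eps$ & $(1-o(1))\eps\ln\frac1\eps$\\
Ratio to the optimal throughput & $0.813$ & $1-\Omega(1)$ \cite{YV26}\\
\bottomrule
\end{tabular}
\caption{Approximability in the Finite-Zero regime. The last row assumes polynomially related rates.}
\label{tab}
\end{table}

A nearly lossless policy has to react to fluctuations in the arrivals. Even on a single edge with both arrival rates equal to $s$ and unit patience, these fluctuations cause abandonment at a rate of order $\sqrt s$, which the static flow program does not see. We therefore use a relaxation in which supply is a deterministic fluid but customers remain random and decisions remain adaptive. This is a convex problem of exponential size. We solve it approximately by a constant number of nested simulations.

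The main step is to round the fluid solution with an exponentially small loss. If suppliers propose to customers independently, a constant fraction of proposals collide. We avoid collisions by spreading the suppliers over many sparse pools. Each pool runs its own copy of the fluid solution, slowed down by a factor $\kappa$. A customer visits the pools in random order and stops at the first proposal. Every pool that she visits treats her as an arrival. Because the policy learns about a pool only through proposals, the pool's contents stay exactly Poisson. Because her stopping time is geometric, every pool sees exactly the arrival process for which its fluid solution was designed. She finds no proposal with probability $e^{-\kappa}$, and suppliers wait $\kappa$ times longer. The total loss is about $e^{-\kappa}+(\kappa-1)\eps$, which equals $\eps\ln(1/\eps)$ at $\kappa=\ln(1/\eps)$.

The same tradeoff is forced by the hardness of set cover. An optimal policy may keep one supplier of each type in a small hidden cover. An efficient policy that keeps $\kappa$ times as many suppliers still misses about an $e^{-\kappa}$ fraction of the customers. To obtain the exact leading constant, we use set systems in which the hidden cover contains at least a $\kappa^{-O(1)}$ fraction of all sets.

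\subsection{Related work}

\paragraph{Worst-case guarantees.}
Aouad and Sar{\i}ta\c{c}~\cite{AS22} gave a $(1-1/e)$-approximation for this model, improved by a small constant in~\cite{AAPS24}. The latter paper lets suppliers propose according to a static linear program, and bounds the queues below by independent Poisson variables. We also use proposals and Poisson splitting, but with an adaptive relaxation and a sequential search through pools. Against an omniscient benchmark the optimal ratio is $1/2$~\cite{KSSW22,ANNS26}. Approximation schemes are known for a constant number of supplier types~\cite{AAS25}.

\paragraph{Markets with little abandonment.}
Small losses have been analyzed for homogeneous random compatibility~\cite{ALO20}, for two types~\cite{KG25}, and for networks whose arrival rates are scaled up~\cite{ADSW,HWX26}. Our guarantee applies to any instance on which some policy achieves short waits, whatever the reason. The comparison with a less patient market is a form of resource augmentation~\cite{KP00}.

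\paragraph{Hardness of the online optimum.}
Constant-gap hardness is known for finite-horizon matching~\cite{PPSW21,TY26} and for the present model~\cite{YV26}. From~\cite{YV26} we borrow the flexible customer that absorbs surplus supply, the accounting of losses through occupied types, and a quadratic drift bound. We replace their vertex-cover instances by a version of Feige's set-cover construction~\cite{Feige98}.

\paragraph{Multistage packing and online rounding.}
Cetin, Chen, and Goldberg~\cite{CCG25} solve multistage packing programs with sparse columns, up to an additive error, by evaluating gradient iterates recursively on simulated futures. We use their recursive evaluation. We combine it with the drift-plus-penalty method~\cite{Neely10} and a repair step to obtain a multiplicative error for unbounded degrees and rewards. The ratio $0.813$ results from combining this solver with the selection rule of Gao et al.~\cite{Gao21}.

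\subsection{Terminology and notation}

Let $N$ be the binary length of the instance plus the ratio of the largest to the smallest abandonment rate. \emph{Polynomial} means polynomial in $N$. With a common abandonment rate, as in~\cite{YV26}, this is polynomial in the binary length. The parameters $\kappa,\delta,\eps$ are fixed rationals, and the degree of the polynomial depends on them. Our algorithms are randomized and succeed with probability at least $2/3$. A policy is \emph{efficiently executable} if it processes its first $j$ events in time polynomial in $j$ and $N$. Real numbers, including solutions of convex quadratic programs, are computed to polynomially many bits. We omit the resulting exponentially small errors.

\section{The Matching Model with Impatient Suppliers}

\subsection{Arrivals and patience}

The supplier types $S$ and customer types $C$ are joined by a set $E$ of edges with rewards $w_{ij}\ge0$. Type $i\in S$ arrives at Poisson rate $\lambda_i>0$ and has exponential patience of rate $\mu_i>0$. Type $j\in C$ arrives at Poisson rate $\gamma_j>0$ and can be matched only on arrival. All these variables are independent, the system starts empty, and $\Lambda$ denotes the total arrival rate.

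\subsection{Policies, reward, and delay}

A policy may be randomized and may use the times and identities of past arrivals and abandonments. If $W^\pi(T)$ is its reward by time $T$, set
\[
 g^\pi:=\liminf_{T\to\infty}\frac{\E W^\pi(T)}T,\qquad g^*:=\sup_\pi g^\pi .
\]
For $\kappa\ge1$, let $g^*(\kappa)$ be the optimal value after every $\mu_i$ is replaced by $\kappa\mu_i$.

A type-$i$ supplier who is matched after waiting for time $a$ has used a fraction $\mu_ia$ of its mean patience. Let $D^\pi(T)$ be the sum of $w_{ij}\mu_ia$ over the matches made by time $T$, and let $d^\pi:=\limsup_T\E D^\pi(T)/T$. We call $\pi$ \emph{$\eps$-prompt} if $d^\pi\le\eps g^\pi$, and write $g_\eps$ for the supremum of $g^\pi$ over $\eps$-prompt policies. In particular, $g_\eps=g^*$ whenever an optimal policy is $\eps$-prompt.

With unit rewards, $g^\pi$ is the throughput and $\ell^\pi:=1-2g^\pi/\Lambda$ is the fraction of agents left unmatched. Put $\ell^*:=1-2g^*/\Lambda$.

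\section{Main Results}

\subsection{Trading patience for computation}

We say that an algorithm \emph{achieves} a value $g$ if it outputs an efficiently executable policy $\pi$ and a number $\widehat g$ with $g\le\widehat g\le g^\pi$.

\begin{theorem}[Patience augmentation]\label{thm:aug}
For every $\kappa\ge1$ and $\delta>0$, a polynomial-time algorithm achieves $(1-e^{-\kappa}-\delta)\,g^*(\kappa)$.
\end{theorem}

\subsection{The sharp ratio and its consequences}

The hardness statements below hold with $\mu_i\equiv1$, polynomially related arrival rates, and at most two reward values. The constant $c$ is universal.

\begin{theorem}[Sharp ratio for prompt policies]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] For every $0<\eps<1/e$, a polynomial-time algorithm achieves $\bigl(1-\eps\ln\frac1\eps\bigr)g_\eps$.
\item[(ii)] For every sufficiently small $\eps>0$, given an instance and $\tau>0$, it is NP-hard to distinguish
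\[
 g_\eps\ge\tau\qquad\text{from}\qquad
 g^*<\bigl(1-\eps\ln\tfrac1\eps+c\,\eps\ln\ln\tfrac1\eps\bigr)\tau .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[The exponent is optimal]\label{cor:aug}
For every sufficiently large $\kappa$, it is NP-hard to distinguish $g^*(\kappa)\ge\tau$ from $g^*<(1-\kappa^{-c}e^{-\kappa})\tau$.
\end{corollary}

\begin{theorem}[The unmatched fraction]\label{thm:loss}
Suppose all rewards equal one.
\begin{enumerate}
\item[(i)] For every $0<\eps<1/e$, a polynomial-time algorithm finds an efficiently executable policy with $\ell^\pi\le2\eps\ln\frac1\eps$ whenever $\ell^*\le\eps$.
\item[(ii)] For every sufficiently small $\eps>0$, it is NP-hard to distinguish $\ell^*\le\eps$ from $\ell^*\ge\eps\ln\frac1\eps-c\,\eps\ln\ln\frac1\eps$. In particular, approximating $\ell^*$ within any constant factor is NP-hard.
\end{enumerate}
\end{theorem}

The upper bounds on reward in our reductions hold at every finite horizon. Hence an efficiently constructed and executed policy that beat these thresholds within a polynomial horizon could be simulated to show $\mathrm{NP}\subseteq\mathrm{BPP}$. Our own policy restarts after cycles of polynomial length, so it attains its guarantee within such a horizon.

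\subsection{Throughput with unrestricted waiting times}

The solver behind Theorem~\ref{thm:aug} also improves the worst-case ratio for unit rewards. The proof is in Appendix~\ref{app:unit}.

\begin{theorem}\label{thm:unit}
With unit rewards, an algorithm achieves $0.813\,g^*$ in time polynomial in the binary length and in the ratio of the largest to the smallest of all arrival and abandonment rates.
\end{theorem}

\section{Proof details for the matching policy}

\subsection{The fluid program and the proof of Theorem~\ref{thm:aug}}

Rescale time so that $\max_i\mu_i=1$, and let $\mu_0:=\min_i\mu_i$. Fix a small $\delta$ with $1/\delta$ an integer. Constants in $O(\delta)$ are universal.

The \emph{slow market} has arrival rates $\lambda_i/\kappa$ and $\gamma_j/\kappa$ and the original patience. By a change of time scale, its optimal value is $g^\circ:=g^*(\kappa)/\kappa$. Put $\theta_i:=\lambda_i/(\kappa\mu_i)$.

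\paragraph{Slots and inputs.}
Call a customer type \emph{heavy} if $\gamma_j>\delta^{-3}$ and \emph{light} otherwise. Heavy types are treated separately only to keep the running time polynomial when their rates are exponentially large. Let $\gamma$ be the total rate of the light types. Choose an inverse-polynomial slot length $h$ such that $\delta/h$ is an integer and
\begin{equation}\label{eq:h}
 h\le\delta^4,\qquad \gamma h\,|E|\,(2+\delta^{-3}/\mu_0)\le\delta .
\end{equation}
Set $T_0:=\lceil1/(\delta\mu_0)\rceil$, $H:=T_0/(\delta h)$, and $r_i:=e^{-\mu_ih}$.

The \emph{input} $J_t$ is the type of the first light customer in slot $t$ of the slow market, or $0$ if there is none. The inputs are independent, with $p_j:=\Prob(J_t=j)=(\gamma_j/\gamma)(1-e^{-\gamma h/\kappa})$. The corresponding probability in the original market is $\bar p_j:=(\gamma_j/\gamma)(1-e^{-\gamma h})$. Concavity and $\gamma h\le\delta$ give
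\begin{equation}\label{eq:p}
 (1-\delta)\kappa p_j\le\bar p_j\le\kappa p_j .
\end{equation}
For a light type, let $A_{tj}:=\{J_t=j\}$ and $b_j:=1$. For a heavy type, let $A_{tj}$ be the sure event and $b_j:=\gamma_jh/\kappa$.

\paragraph{Plans.}
A \emph{plan} consists of amounts $z_{tij}\ge0$ for $t\le H$ and $(i,j)\in E$. Each $z_{tij}$ is a function of $J_1,\dots,J_t$ that vanishes outside $A_{tj}$, and
\[
 \sum_iz_{tij}\le b_j,\qquad\sum_jz_{tij}\le\theta_i .
\]
The plan is \emph{feasible} if, for every input sequence,
\begin{equation}\label{eq:feas}
 Z_{ti}:=\sum_{u\le t}r_i^{t-u}\sum_jz_{uij}\le\theta_i\qquad(t\le H,\ i\in S).
\end{equation}
Here $\theta_i-Z_{ti}$ is the inventory of a fluid that flows in at rate $\lambda_i/\kappa$ and decays at rate $\mu_i$. The value of a plan is $V(z):=\E\sum_{t,i,j}w_{ij}z_{tij}$, and $V^*$ is the maximum over feasible plans.

\begin{proposition}[Relaxation]\label{prop:relax}
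$V^*\ge(1-O(\delta))Hh\,g^\circ$.
\end{proposition}

\begin{proposition}[Rounding]\label{prop:round}
Every feasible plan $z$ yields a policy for the original market with
\[
 g^\pi\ge(1-O(\delta))(1-e^{-\kappa})\frac{\kappa V(z)}{Hh}.
\]
The policy is efficiently executable if $z$ can be evaluated in polynomial time.
\end{proposition}

\begin{proposition}[Computation]\label{prop:solve}
In polynomial time one can construct a feasible plan with $V(z)\ge(1-O(\delta))V^*$, given by a polynomial-time program, and estimate $V(z)$ within $\delta V^*$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:aug}]
Round the plan of Proposition~\ref{prop:solve}. Since $\kappa g^\circ=g^*(\kappa)$, the three propositions give $g^\pi\ge(1-O(\delta))(1-e^{-\kappa})g^*(\kappa)$. For $\widehat g$, substitute a lower estimate of $V(z)$ into the bound of Proposition~\ref{prop:round}. Finally divide $\delta$ by a universal constant.
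\end{proof}

We prove the first two propositions next and the third in Appendix~\ref{app:solve}.

\subsection{Every policy gives a feasible plan}

\begin{proof}[Proof of Proposition~\ref{prop:relax}]
Take a policy for the slow market with value at least $(1-\delta)g^\circ$. Among consecutive windows of $H$ slots, some window has expected reward at least $(1-2\delta)Hhg^\circ$. Number its slots $1,\dots,H$.

Call a light customer \emph{late} if another light customer precedes her in her slot. Late customers of type $j$ arrive at rate at most $\gamma h\,\gamma_j/\kappa$. The number of type-$i$ suppliers whose patience has not expired, matched or not, is independent of the customers and has mean at most $\theta_i$. Thus late customers earn reward on edge $(i,j)$ at rate at most $\gamma h\,w_{ij}(\gamma_j/\kappa)\min\{1,\theta_i\}$. The policy that uses only this edge and keeps at most one supplier shows that
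\[
 g^\circ\ge w_{ij}\frac{\gamma_j}\kappa\cdot\frac{\theta_i}{\theta_i+1+\gamma_j/(\kappa\mu_i)}
 \ge w_{ij}\frac{\gamma_j}\kappa\cdot\frac{\min\{1,\theta_i\}}{2+\delta^{-3}/\mu_0}.
\]
By \eqref{eq:h}, late customers contribute at most $\delta Hhg^\circ$ in the window.

Let $m_{tij}$ count the other matches on $(i,j)$ in slot $t$, and define
\[
 z_{tij}:=e^{-h}\,\E[m_{tij}\mid J_1,\dots,J_H].
\]
Since the policy does not anticipate, this depends only on $J_1,\dots,J_t$. It vanishes outside $A_{tj}$, and counting customers gives $\sum_iz_{tij}\le b_j$.

A supplier matched in slot $u\le t$ has an exponential residual patience, independent of the past and of all customers. Its patience therefore outlasts slot $t$ with conditional probability at least $e^{-h}r_i^{t-u}$. So $Z_{ti}$ is at most the conditional mean number of type-$i$ suppliers whose patience has not expired at the end of slot $t$. That mean is at most $\theta_i$. Hence $z$ is feasible, and $V(z)\ge e^{-h}(1-3\delta)Hhg^\circ$.
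\end{proof}

\subsection{Every feasible plan gives a policy}

\subsubsection{The pool policy}

Multiply the given plan by $1-\delta$, so that $Z_{ti}\le(1-\delta)\theta_i$. Choose an integer $M$ with $\eta:=\kappa/M\le\min\{\delta,e^{-\kappa}\}$, and put
\[
 v:=\frac1M\sum_{k=0}^{M-1}e^{-\eta k}=\frac{1-e^{-\kappa}}{M(1-e^{-\eta})}.
\]
From $\eta(1-\eta)\le1-e^{-\eta}\le\eta$ we get
\begin{equation}\label{eq:v}
 1-e^{-\kappa}\le\kappa v\le1 .
\end{equation}

The policy repeats independent cycles and ignores suppliers left from earlier cycles. A cycle consists of a warm-up of length $T_0$, then $H$ slots, then a closing period of length $\delta$. Each arriving supplier joins one of $M$ pools uniformly at random. Pool $m$ builds its own input sequence $J^m$. Write $z^m$ and $Z^m$ for the plan evaluated on that sequence, and define
\[
 y^m_{ti}:=\theta_i\bigl(1-e^{-\mu_i(T_0+(t-1)h)}\bigr)-r_iZ^m_{t-1,i}.
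\]
Since $e^{-\mu_iT_0}\le\delta$, we have $\sum_jz^m_{tij}\le y^m_{ti}$.

To \emph{run} pool $m$ in slot $t$ with input $a$, set $J^m_t:=a$. Each type-$i$ supplier who was in the pool at the start of the slot then independently proposes to at most one customer type, choosing $j$ with probability $z^m_{tij}/y^m_{ti}$. This includes suppliers who have abandoned since the slot began. Proposers leave the pool. If $a\ne0$, the pool also makes an independent Poisson number of \emph{blank} proposals to $a$, with mean $\eta(1-\sum_iz^m_{tia})$.

Every pool is run exactly once per slot, according to the following rules.
\begin{enumerate}
\item The first light customer of the slot, of type $j$ say, visits the pools in uniformly random order. Each visited pool is run with input $j$. She stops at the first pool that makes a proposal to $j$, blank or not. If it makes exactly one, and that proposal comes from a supplier who is still present, they are matched. Later light customers in the slot are turned away.
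\item At the end of the slot, each unvisited pool is run with an independent artificial input. It equals $j$ with probability $(p_j-v\bar p_j)/(1-v\sum_k\bar p_k)$, and $0$ otherwise. These are probabilities by \eqref{eq:p} and \eqref{eq:v}. Proposals to light types in these runs are wasted.
\item Group the slots into periods of length $\delta$. The suppliers who propose to a heavy type $j$ during a period are put in uniformly random order. The $k$th of them, if still present, is matched with the $k$th type-$j$ customer of the next period.
\end{enumerate}
Work scheduled between events can be done at the next event, and cycles without arrivals can be skipped. So the policy is efficiently executable.

\subsubsection{The pools stay Poisson}

Let $\mathcal R_t$ be the record of the first $t$ slots: the light customers, visiting orders, inputs, and numbers of proposals of every kind from every pool. It does not include supplier arrivals or abandonments.

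\begin{lemma}\label{lem:poisson}
For every slot $t$:
\begin{enumerate}
\item[(a)] Given $\mathcal R_{t-1}$, the numbers of type-$i$ suppliers in pool $m$ at the start of the slot are independent Poisson variables with means $\eta y^m_{ti}$.
\item[(b)] The set of visited pools and the inputs of slot $t$ are jointly independent of $\mathcal R_{t-1}$. A given pool is visited by a type-$j$ customer with probability $v\bar p_j$, and its input has the law of $J_t$.
\end{enumerate}
Moreover, given all inputs of the cycle, the numbers of proposals to heavy types are independent Poisson variables with means $\eta z^m_{tij}$.
\end{lemma}

\begin{proof}
Type $i$ enters each pool at rate $\lambda_i/M=\eta\mu_i\theta_i$, which gives (a) for $t=1$. Assume (a) for slot $t$, and reveal the runs one at a time. The next pool to be run, and its input, depend only on earlier runs and on fresh randomness. Its contents therefore still have the law in (a). By Poisson splitting, its proposals on the edges $(i,j)$ are independent Poisson variables with means $\eta z^m_{tij}$. They are independent of the numbers of suppliers who stay, which are independent Poisson variables with means $\eta(y^m_{ti}-\sum_jz^m_{tij})$. Each remaining supplier survives the slot with probability $r_i$, and new arrivals add an independent Poisson number with mean $\eta\theta_i(1-r_i)$. Since
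\[
 r_i\Bigl(y^m_{ti}-\sum_jz^m_{tij}\Bigr)+\theta_i(1-r_i)=y^m_{t+1,i},
\]
statement (a) holds for slot $t+1$.

Counting blanks, a visited pool makes a Poisson number of proposals to the visitor with mean exactly $\eta$, whatever happened before. She therefore continues with probability $e^{-\eta}$, independently of the past. A pool in a uniformly random position is reached with probability $v$. Rule 2 then makes the probability of input $j$ equal to $p_j$. This proves (b).

Proposals to heavy types are independent of the other proposals in the same run. Given $\mathcal R_{t-1}$ and all inputs of slot $t$, they are thus independent Poisson variables whose means depend only on inputs. By (b), later inputs are independent of $\mathcal R_t$. The last assertion follows.
\end{proof}

\subsubsection{The reward of a cycle}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Let $j$ be light. When a type-$j$ customer visits pool $m$ in slot $t$, her only proposal comes from a type-$i$ supplier with probability $e^{-\eta}\eta z^m_{tij}$. That supplier is still present with probability at least $e^{-h}$. By Lemma~\ref{lem:poisson}(b), the earlier inputs of the pool have the law of $J_1,\dots,J_{t-1}$ and are independent of the visit. The expected number of matches on $(i,j)$ in slot $t$ is therefore at least
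\[
 M\,v\bar p_j\,e^{-\eta-h}\eta\,\E[z_{tij}\mid J_t=j]
 \ge(1-O(\delta))(1-e^{-\kappa})\,\kappa\,\E z_{tij},
\]
where we used $M\eta=\kappa$, \eqref{eq:p}, and \eqref{eq:v}.

Let $j$ be heavy. Slot $t$ produces $\kappa\E z_{tij}$ proposals on $(i,j)$ in expectation. Given the inputs, the number of proposals to $j$ in a period is Poisson with mean at most $\kappa b_j\delta/h=\gamma_j\delta=:n$, and $n\ge\delta^{-2}$. Let $X,Y$ be independent Poisson variables with mean $n$. Seen from a tagged proposal, the number of other proposals is stochastically at most $X$, and the number of customers in the next period is distributed as $Y$. The tagged proposal receives no customer with probability at most
\[
 \E\frac{(X+1-Y)^+}{X+1}=\frac{\E(X-Y)^+}{n}\le\sqrt{2/n}\le2\delta .
\]
Its supplier waits at most $2\delta$ from the start of the slot, and survives with probability at least $e^{-2\delta}$. So a $1-O(\delta)$ fraction of these proposals become matches.

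A cycle thus earns at least $(1-O(\delta))(1-e^{-\kappa})\kappa V(z)$. Its length is $T_0+Hh+\delta\le(1+2\delta)Hh$.
\end{proof}

\subsection{From patience to delay}

\begin{lemma}\label{lem:ghost}
For every policy $\pi$ and $\kappa\ge1$, we have $g^*(\kappa)\ge g^\pi-(\kappa-1)d^\pi$.
\end{lemma}

\begin{proof}
In the less patient market, view each patience time as the minimum of independent clocks of rates $\mu_i$ and $(\kappa-1)\mu_i$. Run $\pi$ as though only the first clock existed. This can be done online: when a supplier leaves, keep it as a fictitious supplier for a further exponential time of rate $\mu_i$ with probability $1-1/\kappa$. The second clocks are independent of the simulated run. A match made after waiting time $a$ is therefore real with probability $e^{-(\kappa-1)\mu_ia}\ge1-(\kappa-1)\mu_ia$. Summing over matches proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sharp}(i) and~\ref{thm:loss}(i)]
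Put $\kappa:=\ln(1/\eps)>1$. The lemma gives $g^*(\kappa)\ge(1-(\kappa-1)\eps)g_\eps$, and
\[
 (1-e^{-\kappa})(1-(\kappa-1)\eps)=1-\kappa\eps+(\kappa-1)\eps^2>1-\kappa\eps .
\]
With unit rewards, $\E D^\pi(T)$ is at most the expected integral of the abandonment rate up to $T$. Hence $d^\pi\le\sum_i\lambda_i-g^\pi\le\Lambda-2g^\pi$. If $\ell^*\le\eps$, applying the lemma to nearly optimal policies gives $2g^*(\kappa)/\Lambda\ge1-(2\kappa-1)\eps$, and
\[
 (1-e^{-\kappa})(1-(2\kappa-1)\eps)>1-2\kappa\eps .
\]
Both displayed inequalities are strict. We can therefore apply Theorem~\ref{thm:aug} with a rational number close to $\kappa$ and a small $\delta$.
\end{proof}

\section{Proof details of NP-hardness}

\subsection{The source problem and the market}

We need a set-cover gap that records the total number of sets. It is proved in Section~\ref{sec:cover}.

\begin{lemma}[Coverage gap]\label{lem:cover}
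There is a universal integer $c_1$ such that the following holds for each integer $k\ge2$. Given an integer $K$ and $qK$ subsets of a finite universe, where $1\le q\le k^{c_1}$, it is NP-hard to distinguish:
\begin{itemize}
\item YES: the universe has a partition into $K$ equal parts, each contained in a different one of the sets;
\item NO: for every $t\le k$, any $tK$ sets leave at least an $e^{-t}/(200k)$ fraction of the universe uncovered.
\end{itemize}
This remains true when $K$ is required to exceed any given constant.
\end{lemma}

Fix $k\ge5$ and put $R:=\lceil200ke^k\rceil$. Let $u(P)$ be the fraction left uncovered by a family $P$ of sets. Since $t+e^{k-t}\ge k$, every family in a NO instance satisfies
\begin{equation}\label{eq:cover}
 |P|+RK\,u(P)\ge kK .
\end{equation}

The market has parameters $\beta,W\ge1$ and $L\ge k\beta(1+\beta)$, all bounded by constants, and we assume $K\ge k^2qL$. Put $a:=(1+1/k)K$ and $\Gamma:=qKL-a$. Its types are as follows.
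\begin{enumerate}
\item Each set is a supplier type with arrival rate $L$ and abandonment rate one.
\item Each element is a customer type, compatible at reward $W$ with the sets that contain it. These types have equal rates that sum to $\beta K$.
\item A flexible customer type of rate $\Gamma-\beta K>0$ is compatible with all suppliers at reward one.
\end{enumerate}

\subsection{The value gap}

\begin{proposition}[NO instances]\label{prop:no}
If $\beta=1$ and $W=R+1$, then $g^*\le(qL+R-k)K$. If $\beta=kR$ and $W=1$, then $g^*\le(qL-k+1)K$.
\end{proposition}

\begin{proposition}[YES instances]\label{prop:yes}
Some policy satisfies
\[
 \frac{g^\pi}K\ge qL-1-\frac3k+(W-1)\beta\Bigl(1-\frac{1+\beta}L\Bigr),\qquad
 \frac{d^\pi}K\le1+\frac3k+\frac{(W-1)\beta}L .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii) and Corollary~\ref{cor:aug}]
Suppose $1/\eps\ge k^{c_1+1}R$. Take $\beta=1$, $W=R+1$, and $L=(1+4/k)/(q\eps)$, so that $L\ge kR$. Set $\tau:=(qL+R-2)K$. Then $qLK\le\tau\le(1+1/k)qLK$.

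In the YES case, Proposition~\ref{prop:yes} gives $g^\pi\ge\tau$ and $d^\pi\le(1+4/k)K\le\eps\tau$. Thus $g_\eps\ge\tau$. In the NO case,
\begin{equation}\label{eq:gap}
 \frac{g^*}\tau\le1-\frac{(k-2)K}\tau\le1-\frac{(k-2)\eps}{(1+1/k)(1+4/k)}<1-(k-7)\eps .
\end{equation}
For small $\eps$, the largest admissible $k$ is $\ln(1/\eps)-O(\ln\ln(1/\eps))$. This proves the theorem.

For the corollary, take $k=\lceil\kappa\rceil+7$ and $\eps=1/(k^{c_1+1}R)\ge\kappa^{-c}e^{-\kappa}$. In the YES case, Lemma~\ref{lem:ghost} gives $g^*(\kappa)\ge\tau':=(1-(\kappa-1)\eps)\tau$. In the NO case, \eqref{eq:gap} gives $g^*<(1-\kappa\eps)\tau\le(1-\eps)\tau'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loss}(ii)]
Take $\beta=kR$ and $W=1$. Let $k$ be the largest integer with $1/\eps\ge2k^{c_1+1}\beta(1+\beta)$, so that $2k=\ln(1/\eps)-O(\ln\ln(1/\eps))$. Choose $L$ to make $\Lambda=2qKL-a$ equal to $(1+5/k)K/\eps$. Then $L\ge1/(2q\eps)\ge k\beta(1+\beta)$, as required.

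In the YES case, $\Lambda-2g^*\le2(1+3/k)K-a=\eps\Lambda$. In the NO case, $\Lambda-2g^*\ge2(k-1)K-a\ge(2k-4)K\ge(2k-14)\eps\Lambda$.
\end{proof}

\subsection{Poor coverage forces a loss}

\begin{proof}[Proof of Proposition~\ref{prop:no}]
Fix a policy and a horizon $T$. Let $P(t)$ be the family of supplier types with a nonempty queue. Let $\bar x$ and $\bar u$ be the expected time averages of $|P(t)|$ and $u(P(t))$ over $[0,T]$. By \eqref{eq:cover}, $\bar x+RK\bar u\ge kK$.

Let $m$ be the expected number of matches per unit time, and $m'$ the same quantity for element customers. Suppliers abandon at average rate at least $\bar x$. Element customers find no compatible supplier at average rate $\beta K\bar u$, since their arrivals are Poisson. Therefore
\[
 m\le qKL-\bar x,\qquad m\le\Gamma-\beta K\bar u,\qquad m'\le\beta K(1-\bar u).
\]
For the first choice of parameters, the reward rate is $m+Rm'\le qKL+RK-kK$. For the second, $\Delta:=qKL-m$ satisfies $\Delta\ge\bar x$ and $\Delta\ge kRK\bar u$. Hence $(1+1/k)\Delta\ge kK$, and $\Delta\ge(k-1)K$.
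\end{proof}

\subsection{An exact cover gives a prompt policy}

\begin{proof}[Proof of Proposition~\ref{prop:yes}]
For each of the $K$ covering types, call its most recent arrival \emph{reserved} for as long as that supplier waits. An element customer takes the reserved supplier of the type that covers her part, if there is one. A flexible customer takes an unreserved supplier, if there is one, using a fixed order of types. The queue lengths and reservation indicators form a Markov chain. Its population is dominated by an infinite-server queue, so it is positive recurrent with finite stationary moments.

A reservation is created at rate $L$ and lost at rate $1+\beta$. It is thus absent with stationary probability at most $(1+\beta)/L$. Element customers are lost at rate at most $\beta K(1+\beta)/L\le K/k$.

For flexible customers we adapt the drift bound of~\cite{YV26}. In a given state, let $X$ be the number of waiting suppliers, let $x$ be the total rate of the customer types that would be lost, and put $y:=(a-X)^+$. Then $X$ rises at rate $qKL$ and falls at rate $X+\Gamma-x$. The drift of $y^2$ is at most
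\begin{align*}
 qKL(1-2y)+(X+\Gamma-x)(1+2y)
 &=qKL+(X+\Gamma-x)-2y(a-X+x)\\
 &\le qKL+(X+\Gamma-x)-2xy .
\end{align*}
In stationarity this drift has mean zero, and $\E[X+\Gamma-x]=qKL$. Thus $\E[xy]\le qKL$. A flexible customer is lost only when $X\le K$, and then $y\ge K/k$. So flexible customers are lost at rate at most $kqL\le K/k$.

Consequently $\E X=a+\E x\le(1+3/k)K$, and the match rate is $qKL-\E X$. Adding the extra reward $W-1$ for each element match gives the bound on $g^\pi$.

The waiting times of all suppliers accumulate at mean rate $\E X$. A reserved supplier has waited only since the last arrival of its type. When an element customer arrives, this time has mean at most $1/L$. Hence $d^\pi\le\E X+(W-1)\beta K/L$.
\end{proof}

\subsection{The coverage gap}\label{sec:cover}

A Label Cover instance is a biregular bipartite graph on $(U,V)$ with maps $\pi_{uv}:\Sigma_U\to\Sigma_V$ on its edges. A labeling satisfies $uv$ if $\pi_{uv}$ sends the label of $u$ to the label of $v$. The PCP and parallel repetition theorems give a universal $c_0$ with the following property~\cite{ALMSS98,Raz98,Feige98}. For every $0<s\le1/2$, on instances with alphabets of size at most $s^{-c_0}$, it is NP-hard to distinguish whether all edges can be satisfied or at most an $s$ fraction. Taking disjoint copies makes $|U|$ as large as we wish.

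\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We follow~\cite{Feige98}. Put $B:=k(k+1)$ and $s:=1/((k+1)k^2B^2)$. An element is a tuple $(v,u_1,\dots,u_k,\varphi)$, where the $u_r$ are neighbors of $v$ and $\varphi:\Sigma_V\to\{1,\dots,k\}$. There is a set for every $(u,\alpha)\in U\times\Sigma_U$. It contains this element if, for some $r$, we have $u=u_r$ and $\varphi(\pi_{uv}(\alpha))=r$. Take $K=|U|$ and $q=|\Sigma_U|\le k^{c_1}$. In a uniformly random element, each $u_r$ is uniform on $U$.

Given a labeling $\alpha$ that satisfies all edges, assign each element to the set $(u_r,\alpha(u_r))$ with $r=\varphi(\alpha(v))$. This is the required partition.

In the NO case, fix $tK$ sets with $t\le k$, and let $P_u$ be the labels chosen at $u$. The mean of $\sum_r|P_{u_r}|$ is $kt$. By Markov's inequality, this sum is at most $(k+1)t\le B$ with probability at least $1/(k+1)$.

Say that positions $r\ne r'$ \emph{clash} if $|P_{u_r}|,|P_{u_{r'}}|\le B$ and the projections of these two lists to $v$ intersect. Label each $u$ uniformly from $P_u$. Label each $v$ by projecting an independent uniform label from the list of a random neighbor. Use arbitrary labels where lists are empty. The expected fraction of satisfied edges is at least $B^{-2}$ times the probability that two given positions clash. So some pair clashes with probability at most $k^2B^2s/2=1/(2(k+1))$.

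With probability at least $1/(2(k+1))$, the sum is therefore at most $(k+1)t$ and the $k$ projected lists are disjoint. The element is then uncovered if $\varphi$ avoids one prescribed value at each projected label. This has probability at least
\[
 (1-1/k)^{(k+1)t}\ge e^{-t(k+1)/(k-1)}\ge e^{-t-4}.
\]
Finally, $2(k+1)e^4\le200k$.
\end{proof}

\section{Open questions}

\paragraph{The worst-case constant.}
Our bounds meet as $\eps\to0$. Without a restriction on delay, the best ratio for throughput lies between $0.813$ and a constant very close to one. For the unmatched fraction, Theorem~\ref{thm:loss} leaves a factor of two.

\paragraph{Waiting on both sides.}
The pool policy needs each visit to be resolved at once, and the reduction needs uncovered customers to be lost at once. Neither argument applies to the Finite-Finite regime of~\cite{YV26}. Is a loss of $O(\eps)$ achievable there when both sides have the same patience?

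\paragraph{Running time.}
The degree of our polynomial is a large power of $1/\eps$, and it comes entirely from solving the fluid program. The rounding applies to any feasible plan, so a faster fluid controller would directly give a faster matching policy.

\appendix

\section{Proof of Proposition~\ref{prop:solve} on solving the fluid program}\label{app:solve}

\subsection{A penalized packing problem}

We state the first step in a form that also serves Appendix~\ref{app:unit}. Let $J_1,\dots,J_H$ be independent inputs with explicitly given finite laws, and let $\mathcal F_t:=\sigma(J_1,\dots,J_t)$. A plan chooses an $\mathcal F_t$-measurable vector $z_t$ in a polytope $X_t$ of nonnegative vectors. Its value is $V(z):=\E\sum_tw_t\cdot z_t$. Each constraint $s$ has a load $L_s:=\sum_ta_{st}\cdot z_t$, where $0\le a_{st}\cdot x\le1$ on $X_t$. It also has an event $A_s$ of positive probability, which is either sure or fixes one input. The data $X_t,w_t,a_{st}$ are computable in polynomial time from $J_1,\dots,J_t$, and there are polynomially many steps and constraints. A plan is feasible if all loads are always at most one. Define
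\[
 v_s(z):=\E\bigl[((L_s-1)^+)^2\mid A_s\bigr].
\]

\begin{lemma}\label{lem:pack}
Fix an integer $K\ge1$. Given $c_s\ge0$ and an inverse-polynomial $\xi>0$, one can construct a plan $z$ such that, for every feasible plan $z^*$ with loads $L^*_s$,
\[
 V(z)-\frac K2\sum_sc_sv_s(z)\ge V(z^*)-\frac12\sum_sc_s\bigl(\E[(L_s^*)^2\mid A_s]+\xi\bigr).
\]
Construction and evaluation take time $N^{O(K)}$, and the failure probability is exponentially small.
\end{lemma}

\begin{proof}
Put $\omega_s:=c_s\mathbf1_{A_s}/\Prob(A_s)$ and $Q_s^0:=0$. We define plans $z^1,\dots,z^K$ in turn. Write $L^k_{st}:=\sum_{u\le t}a_{su}\cdot z^k_u$ for the partial loads of $z^k$, and $L^k_s$ for its full loads. At step $t$, let $z^k_t$ maximize the concave quadratic
\[
 w_t\cdot x-\frac12\sum_s\E\bigl[\omega_s(Q^{k-1}_s+L^k_{s,t-1}+a_{st}\cdot x)^2\mid\mathcal F_t\bigr]
\]
over $x\in X_t$. Then set $Q^k_s:=(Q_s^{k-1}+L^k_s-1)^+$, a function of the whole input sequence.

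The optimality condition in the direction of $z_t^*$ is
\begin{equation}\label{eq:foc}
 w_t\cdot(z^k_t-z^*_t)\ge\sum_s\E\bigl[\omega_s(Q_s^{k-1}+L^k_{st})\mid\mathcal F_t\bigr]\,a_{st}\cdot(z^k_t-z^*_t).
\end{equation}
Both plans are adapted, so taking expectations removes the conditioning. On every path,
\[
 \sum_tL^k_{st}\,a_{st}\cdot z^k_t\ge\tfrac12(L^k_s)^2,\qquad
 \sum_tL^k_{st}\,a_{st}\cdot z^*_t\le L^k_sL^*_s .
\]
Summing \eqref{eq:foc} over $t$ and completing the square gives
\begin{align*}
 V(z^k)-V(z^*)
 &\ge\frac12\E\sum_s\omega_s\bigl[(Q_s^{k-1}+L^k_s-L^*_s)^2-(Q_s^{k-1})^2-(L^*_s)^2\bigr]\\
 &\ge\frac12\E\sum_s\omega_s\bigl[(Q_s^k)^2-(Q_s^{k-1})^2-(L^*_s)^2\bigr],
\end{align*}
where the last step uses $L_s^*\le1$. Let $z$ be the average of the $K$ plans. Its loads satisfy $Q^K_s\ge K(L_s-1)^+$. Summing over $k$ and dividing by $K$ proves the inequality with $\xi=0$.

The only coefficients that are not explicit are $\E[Q^{k-1}_s\mid\mathcal F_t,A_s]$, which lie in $[0,KH]$. For each $k$, draw polynomially many independent input sequences. Estimate a coefficient by overwriting, in each sequence, the first $t$ inputs and the input fixed by $A_s$, and averaging $Q_s^{k-1}$. There are at most exponentially many histories. By Hoeffding's inequality and a union bound, all estimates are within $\xi/(4H)$ except with exponentially small probability. The resulting errors in \eqref{eq:foc} add up to at most $\xi\sum_sc_s/4$ in expectation. Evaluating $z^k$ takes polynomially many quadratic programs and polynomially many evaluations of earlier plans. The total time is $N^{O(K)}$.
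\end{proof}

\subsection{From penalties to a feasible plan}

\begin{proof}[Proof of Proposition~\ref{prop:solve}]
Let $G_0:=\max_{t,i,j}\Prob(A_{tj})w_{ij}\min\{b_j,\theta_i\}$, which we may assume positive. A plan that uses one edge in one slot shows $G_0\le V^*$. Every plan has $V(z)\le H|E|G_0$. By sampling conditionally on each $A_{tj}$, we can estimate the value of any plan within $\delta G_0$ from polynomially many evaluations.

We run the steps below for every $G=G_0(1+\delta)^k\le H|E|G_0$ with $k\ge0$. Each run produces a feasible plan, and we keep the plan with the largest estimated value. It suffices to analyze a run with $(1-\delta)V^*\le G\le V^*$.

\medskip\noindent\emph{1. Make every violation small.}
For each slot $t$, type $i$, and possible input $a$, introduce a constraint $s$ with $L_s=Z_{ti}/\theta_i$ and $A_s=\{J_t=a\}$. Given a probability vector $\sigma$ on the constraints, apply Lemma~\ref{lem:pack} with $c_s=\delta G\sigma_s$, $\xi=1$, and $K=8\delta^{-17}$. This gives
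\[
 V(z)-\tfrac12K\delta G\;\sigma\cdot v(z)\ge(1-\delta)G .
\]
In particular $\sigma\cdot v(z)\le2V(z)/(K\delta G)$. Multiply $z$ by $\alpha:=\min\{1,G/\widehat V\}$, where $\widehat V$ is its estimated value. The new value lies between $(1-\delta)G$ and $2G$. Convexity gives $v_s(\alpha z)\le\alpha v_s(z)$, so $\sigma\cdot v(\alpha z)\le4/(K\delta)=\delta^{16}/2$.

For vectors $v^1,\dots,v^n\in[0,H^2]^m$, the multiplicative-weights rule~\cite{AHK12} chooses each $\sigma^k$ from the earlier vectors so that
\[
 \max_s\frac1n\sum_kv^k_s\le\frac1n\sum_k\sigma^k\cdot v^k+O\bigl(H^2\sqrt{(\ln m)/n}\bigr).
\]
Apply it for polynomially many rounds, using the plans just constructed and sampled estimates of their violations. The average plan $z$ has $V(z)\ge(1-\delta)G$ and $v_s(z)\le\delta^{16}$ for all $s$. Hence
\begin{equation}\label{eq:small}
 \E[(Z_{ti}-\theta_i)^+\mid J_t=a]\le\delta^8\theta_i\qquad\text{for all }t,i,a .
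\end{equation}

\medskip\noindent\emph{2. Remove the overflow.}
Go through the slots in order. For each $i$, reduce the amounts $(z_{tij})_j$ proportionally, by as little as is needed to satisfy \eqref{eq:feas}. Let $o_{tij}$ be the amounts removed and $O_{ti}:=\sum_{u\le t}r_i^{t-u}\sum_jo_{uij}$. Then $z-o$ is feasible, and $O_{ti}=\max\{r_iO_{t-1,i},\,Z_{ti}-\theta_i\}$. Consequently
\[
 \sum_jo_{tij}\le(Z_{ti}-\theta_i)^+,\qquad O_{ti}=\max_{u\le t}r_i^{t-u}(Z_{ui}-\theta_i)^+ .
\]
The first relation and \eqref{eq:small} give $\E[o_{tij}\mid A_{tj}]\le\delta^8\theta_i$.

Since $1-r_i\le\delta^4$, some integer $n$ has $\delta^4\le1-r_i^n\le2\delta^4$. For $u\le t$, let $u'=t-kn$ be the smallest number of this form with $u'\ge u$. From $Z_{u'i}\ge r_i^{u'-u}Z_{ui}$ we obtain
\[
 r_i^{t-u}(Z_{ui}-\theta_i)\le r_i^{kn}(Z_{u'i}-\theta_i)^++(1-r_i^n)\theta_i .
\]
Bounding the maximum over $k$ by a sum yields
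\[
 \E O_{ti}\le\frac{\delta^8\theta_i}{1-r_i^n}+(1-r_i^n)\theta_i\le3\delta^4\theta_i .
\]

\medskip\noindent\emph{3. Serve the overflow from a reserve.}
The overflow is small in volume, but it may carry large rewards. We restore its mean on every edge. By sampling, find numbers $\bar o_{tij}\ge0$ with
\[
 0\le\E[o_{tij}\mid A_{tj}]-\bar o_{tij}\le\frac{\delta\min\{b_j,\theta_i\}}{H|E|}.
\]
Define
\[
 d_{tj}:=\frac{\delta b_j+(1-\delta)\sum_io_{tij}}{\delta b_j+(1-\delta)\sum_i\bar o_{tij}},\qquad
 U_{ti}:=\sum_{u\le t}r_i^{t-u}\sum_j\mathbf1_{A_{uj}}\bar o_{uij},
\]
and
\[
 z'_{tij}:=(1-\delta)(z_{tij}-o_{tij})+d_{tj}\,\bar o_{tij}\,\mathbf1_{A_{tj}}\mathbf1_{\{U_{ti}\le\delta^2\theta_i\}} .
\]
Note that $d_{tj}\le1/\delta$ and $\E[d_{tj}\mid A_{tj}]\ge1$.

The denominator of $d_{tj}$ is at least $\sum_i\bar o_{tij}$, because this sum is at most $b_j$. So the second term of $z'$ sums over $i$ to at most $\delta b_j+(1-\delta)\sum_io_{tij}$, and $\sum_iz'_{tij}\le b_j$. In \eqref{eq:feas}, the first term contributes at most $(1-\delta)\theta_i$. The second contributes at most $U_{ui}/\delta\le\delta\theta_i$, where $u\le t$ is the last slot in which it is nonzero for type $i$. Thus $z'$ is feasible.

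By independence of the inputs and Step 2,
\[
 \E[U_{ti}\mid A_{tj}]\le\E O_{ti}+\bar o_{tij}\le4\delta^4\theta_i .
\]
Markov's inequality gives $\Prob(U_{ti}>\delta^2\theta_i\mid A_{tj})\le4\delta^2$. The second term of $z'_{tij}$ therefore has conditional mean at least $(1-4\delta)\bar o_{tij}$. It follows that
\[
 V(z')\ge(1-4\delta)V(z)-\delta G_0\ge(1-O(\delta))V^*.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:unit} on throughput}\label{app:unit}

We use the multi-way selection rule of Gao et al.~\cite{Gao21}. A fixed sequence of probability vectors on a ground set is revealed one vector at a time. In each round, their polynomial-time rule selects an element of positive mass. An element of total mass $y$ is never selected with probability at most
\[
 p(y):=\exp(-y-y^2/2-c_2y^3),\qquad c_2:=(4-2\sqrt3)/3 .
\]
We have $p''/p=(1+y+3c_2y^2)^2-1-6c_2y\ge0$ for $y\ge0$, since $6c_2<2$. Hence
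\begin{equation}\label{eq:ocs}
 1-p(y)\ge(1-p(1))\min\{y,1\}\ge0.8133\min\{y,1\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Rescale all rates to lie in $[1/R,1]$, let $n$ be the number of types, and fix a small $\delta$ with $1/\delta$ an integer. Keeping one supplier on a single edge shows $g^*\ge1/(3R^2)$.

Give each supplier type $i$ a row of $B$ initially empty seats, each with a Poisson clock of rate $\mu_i$. An arriving supplier takes the first free seat of its type, if there is one. Its patience expires at the next ring of that seat, and it keeps the seat until then even if matched. The policy simulates the clocks of seats that hold no waiting supplier. Arrivals and rings form a Poisson process of rate $\nu:=\Lambda+B\sum_i\mu_i$ with independent marks. Use the first $H:=\lceil\nu T\rceil$ marks as inputs. At a customer arrival, a plan distributes mass at most one among the compatible seated suppliers. The load $L_s$ is the total mass given to the supplier, if any, who arrived at step $s$. Thus $V(z)=\E\sum_sL_s$.

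A nearly optimal policy makes at least $(1-\delta)Tg^*$ matches in expectation in some window of length $T$. Start the seats at the beginning of that window. Discard matches with suppliers who arrived earlier, matches with suppliers who found no seat, and matches after step $H$. Their expected numbers are at most $nR$, $nRT/B$, and $\sqrt{\nu T}$. Choosing first $B$ and then $T$ polynomially large makes each at most $\delta Tg^*$. The conditional expectations of the remaining matches, given the inputs, form a feasible plan $z^*$ with $V(z^*)\ge(1-4\delta)Tg^*\ge1$.

Apply Lemma~\ref{lem:pack} with sure events $A_s$, $c_s=\delta$, $K=\delta^{-2}$, and $\xi=1/H$. Since $(L_s^*)^2\le L_s^*$, it gives a plan with
\[
 \E\sum_s\Bigl[L_s-\frac{((L_s-1)^+)^2}{2\delta}\Bigr]\ge(1-\delta)V(z^*).
\]
Each summand is at most $(1+\delta)\min\{L_s,1\}$.

Feed this plan to the selection rule, completing each vector with a fresh dummy element. Match a supplier the first time it is selected. The inputs are independent of the rule's random choices, so \eqref{eq:ocs} applies conditionally on them. The expected number of matches is at least $0.8133(1-O(\delta))Tg^*$. Restart after every $H$ steps, which takes expected time $H/\nu\le(1+\delta)T$ for polynomially large $T$. By the renewal-reward theorem the throughput is at least $0.8133(1-O(\delta))g^*$, and it can be estimated by simulation. A small $\delta$ completes the proof.
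\end{proof}

\end{document}
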